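\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title[The sharp Vafa-Witten bound for eigenvalue sums]
{The sharp Vafa-Witten bound \\ for eigenvalue sums of Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vafa and Witten bounded the eigenvalues of a twisted Dirac operator
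independently of the gauge field. We find the asymptotically optimal constant
in their bound for sums of squared eigenvalues: it is the constant in Weyl's
law. This holds in every dimension $n\ge2$, on every open subset of a closed
oriented Riemannian manifold, and uniformly over all bundles and connections.
For manifolds with a distance non-increasing map to a flat torus we prove a
sharp inequality valid at all energies.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns estimates for the eigenvalues of the Dirac operator
\begin{equation}\label{eq:dirac}
  D_S:=-i\sum_{j=1}^n c(e^j)\nabla_{e_j}\qquad\text{in } L_2(M,S)
\end{equation}
which do not depend on the gauge field. Throughout, $M$ is a closed oriented
Riemannian manifold of dimension $n\ge2$, and $(e_j)$, $(e^j)$ are dual local
orthonormal frames. By $S$ we denote a \emph{Dirac bundle}. This is a Hermitian
vector bundle with a unitary connection $\nabla$ and a parallel linear map $c$
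from $T^*M$ to the Hermitian endomorphisms of $S$ such that
$c(\eta)^2=|\eta|^2$. The main example is the spinor bundle twisted by an
arbitrary Hermitian bundle with connection. For a non-empty open set
$\Omega\subset M$, possibly $\Omega=M$, let $P_S^\Omega$ be the operator
generated by the form $\|D_Su\|^2$ on $H_0^1(\Omega,S)$, and let
$\lambda_1\le\lambda_2\le\dots$ be its eigenvalues. For a Euclidean domain and
an abelian gauge field this is the Pauli operator with Dirichlet boundary
conditions.

Let us first review what is known. For \emph{fixed} $S$ and $\gamma\ge0$,
Weyl's law reads
\begin{equation}\label{eq:weyl}
  \tr(P_S^\Omega-\Lambda)_-^\gamma
  \sim L_{\gamma,n}\,\rk S\,|\Omega|\,\Lambda^{\gamma+n/2},
  \qquad
  L_{\gamma,n}:=\int_{\R^n}(|p|^2-1)_-^\gamma\,\frac{dp}{(2\pi)^n},
\end{equation}
as $\Lambda\to\infty$. Here $x_-:=\max\{-x,0\}$, $\rk S$ is the rank and
$|\Omega|$ is the volume. The asymptotics are not uniform in $S$. By the index
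theorem there may be arbitrarily many zero modes, and for strong magnetic
fields with some regularity the leading term is known to depend on the field
\cite{LSY}, \cite{ES}. Vafa and Witten \cite{VW} discovered that an estimate in
one direction survives. For twisted Dirac operators on a closed spin manifold
they proved that
\begin{equation}\label{eq:vw}
  \lambda_k\le C\,k^{2/n},\qquad k\ge1,
\end{equation}
with $C$ depending only on $M$; see also \cite{At}. Gromov \cite[\S6]{Gr}
developed their method into a comparison between Dirac spectra and Lipschitz
maps of non-zero degree. For the lowest eigenvalue, explicit and sometimes sharp
bounds of this kind are available when the comparison space is a sphere or one
of certain other symmetric spaces \cite{Ba}, \cite{He}, \cite{Go}. These
arguments do not identify the best constant for large $k$. In particular, they
leave open whether a gauge field, chosen in dependence on $k$, can raise
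$\lambda_1+\dots+\lambda_k$ above its semi-classical value at leading order.

We shall show that it cannot. Our main result, Theorem \ref{main}, is that
\begin{equation}\label{eq:main}
  \lim_{\Lambda\to\infty}\ \inf_S\
  \frac{\tr(P_S^\Omega-\Lambda)_-^\gamma}{\rk S\ \Lambda^{\gamma+n/2}}
  =L_{\gamma,n}|\Omega|,\qquad\gamma\ge1,
\end{equation}
where the infimum is over \emph{all} Dirac bundles. Nothing is assumed about the
size of the curvature or of its derivatives, the rank, the topology of the
bundle or the boundary of $\Omega$. The resulting sharp bound on
$\lambda_1+\dots+\lambda_k$ is given in Corollary \ref{sums}; it has the form of
Kr\"oger's inequality \cite{Kr} for the Neumann Laplacian. We also obtain an
explicit constant in \eqref{eq:vw} for large $k$. For $n\ge3$ we do not know the
best constant for individual eigenvalues.

If there is a distance non-increasing map from $M$ to a flat torus, we prove in
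addition a sharp inequality, with no error term, for the spectrum averaged over
flat line bundles; see Theorem \ref{torus}.

The proof has three steps. In Section \ref{sec:ordered} we estimate traces of
ordered products of resolvents by Riesz means. In Section \ref{sec:families} we
consider families of Dirac operators which are periodic up to gauge
transformations, and we compute the average of an antisymmetrized product of
resolvents exactly. A general manifold has no flat line bundles from which such
a family could be made. In Section \ref{sec:main} we therefore construct one on
an auxiliary bundle, using commuting gauge transformations which capture almost
all of the volume of $\Omega$.

Finally, let us indicate the origin of our tools. The computation in Section
\ref{sec:families} is a resolvent form of the transgression of the Chern
character \cite{Q}, \cite{JLO}. A related exact trace identity was recently used
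by Speciel \cite{Sp} to estimate Dirichlet eigenvalues in the plane. Section
\ref{sec:ordered} combines Potapov's factorization \cite{Po} with Fej\'er's
positivity argument. The representation of $K$-theory classes by commuting
matrices, which is behind Lemma \ref{bundle}, goes back to Segal \cite{Se}. We
prove all that we need of these ideas directly.


\section{A trace inequality for ordered products}\label{sec:ordered}

\subsection{Hermitian matrices}

For real numbers one has $(a_1+\dots+a_n)_-\le\sum_j(a_j)_-$. The following is
a non-commutative version, in which the weights need not be positive.

\begin{lemma}\label{matrix}
Let $A_j=\sum_a aE_j(a)$, $j=1,\dots,n$, be the spectral decompositions of
Hermitian matrices of the same size, and let $W_1,\dots,W_n$ be contractions.
Then
\begin{equation}\label{eq:matrix}
  \Big|\sum_{a_1,\dots,a_n}(a_1+\dots+a_n)_-
  \tr\big(W_1E_1(a_1)\cdots W_nE_n(a_n)\big)\Big|
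  \le\sum_{j=1}^n\tr(A_j)_-.
\end{equation}
\end{lemma}

\begin{proof}
A contraction is the mean of two unitary matrices, so we may take the $W_j$
unitary. For fixed spectral projections both sides are continuous and positively
homogeneous in the eigenvalues, so we may take these to be integers. For a
matrix Laurent polynomial $G(z)=\sum_k G_kz^k$ put $\cF(G):=\sum_k k_-G_k$. The
left side of \eqref{eq:matrix} is $|\tr\cF(U)|$, where
\begin{equation*}
  U(z):=W_1z^{A_1}\cdots W_nz^{A_n}.
\end{equation*}
After moving the $W_j$ to the left, $U$ is a constant unitary matrix times a
product of factors $z^{\pm\Pi}$, each $\Pi$ being an orthogonal projection of
rank one. The number of factors with a minus sign is $m:=\sum_j\tr(A_j)_-$.

Two adjacent factors $z^{-\Pi}z^{\Pi'}$ cancel if $\Pi=\Pi'$. Otherwise let $Q$
be the orthogonal projection onto the sum of their ranges. It commutes with
$\Pi$ and $\Pi'$, and therefore
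\begin{equation*}
  z^{-\Pi}z^{\Pi'}=z^{Q-\Pi}z^{-(Q-\Pi')},
\end{equation*}
where $Q-\Pi$ and $Q-\Pi'$ are again projections of rank one. In this way we
move all negative factors to the right and arrive at
\begin{equation*}
  U=\Phi\,\Theta^{-1},\qquad \Theta(z)=z^{\Pi_1}\cdots z^{\Pi_l},
  \qquad l\le m,
\end{equation*}
with a polynomial $\Phi$ which is unitary for $|z|=1$.

Since $\Theta(1)=1$, the function $B(z):=(1-\Theta(z))/(1-z)$ is a polynomial.
On the unit circle,
\begin{equation*}
  \Theta^{-1}-2+\Theta=(z^{-1}-2+z)B^*B.
\end{equation*}
The functional $\cF$ vanishes on polynomials, and
$\cF\big((z^{-1}-2+z)G\big)=G_0$ for every Laurent polynomial $G$. Hence
\begin{equation*}
  \cF(U)=\cF\big(\Phi(\Theta^{-1}-2+\Theta)\big)
  =\int_{|z|=1}\Phi B^*B\,\frac{|dz|}{2\pi}.
\end{equation*}
The same formula holds with $U$, $\Phi$ replaced by $\Theta^{-1}$, $1$. As
$\Theta^{-1}$ contains no positive powers of $z$, we conclude that
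\begin{equation*}
  |\tr\cF(U)|\le\int_{|z|=1}\tr B^*B\,\frac{|dz|}{2\pi}
  =\tr\cF(\Theta^{-1})=-\frac{d}{dz}\Big|_{z=1}\tr\Theta^{-1}=l\le m.
  \qedhere
\end{equation*}
\end{proof}

\subsection{Products of resolvents}

For $s>0$ let
\begin{equation*}
  \phi_s(\Lambda):=n(n+1)(\Lambda+s)^{-n-2},\qquad\Lambda\ge0,
\end{equation*}
so that
\begin{equation}\label{eq:phis}
  (x+s)^{-n}=\int_0^\infty(x-\Lambda)_-\,\phi_s(\Lambda)\,d\Lambda,
  \qquad x\ge0.
\end{equation}
We write $\mathfrak S_p$ for the Schatten classes and $\|\cdot\|_p$ for their
norms.

\begin{lemma}\label{resolvents}
Let $P\ge0$ be a self-adjoint operator with $R_s:=(P+s)^{-1}\in\mathfrak S_n$
for $s>0$, and let $W_1,\dots,W_n$ be contractions. Then for any finitely many
$b_k\in\C$ and $s_k>0$,
\begin{equation*}
  \Big|\sum_k b_k\tr\big(W_1R_{s_k}\cdots W_nR_{s_k}\big)\Big|
  \le\int_0^\infty\Big|\sum_k b_k\phi_{s_k}(\Lambda)\Big|\,
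  \tr(P-\Lambda)_-\,d\Lambda.
\end{equation*}
\end{lemma}

\begin{proof}
Suppose first that $P=\sum_a aE(a)$ is a matrix. Let $dt$ be normalized
Lebesgue measure on the simplex $\{t_j\ge0,\ \sum_j t_j=1\}$. Feynman's formula
$\prod_j(a_j+s)^{-1}=\int(\sum_jt_ja_j+s)^{-n}dt$ and \eqref{eq:phis} give
\begin{equation*}
  \tr(W_1R_s\cdots W_nR_s)=\int_0^\infty\rho(\Lambda)\phi_s(\Lambda)\,d\Lambda,
\end{equation*}
where
\begin{equation*}
  \rho(\Lambda):=\int\sum_{a_1,\dots,a_n}\Big(\sum_jt_j(a_j-\Lambda)\Big)_-
  \tr\big(W_1E(a_1)\cdots W_nE(a_n)\big)\,dt.
\end{equation*}
By Lemma \ref{matrix} with $A_j=t_j(P-\Lambda)$ we have
$|\rho(\Lambda)|\le\tr(P-\Lambda)_-$, and the assertion follows.

In general we compress $P$ and the $W_j$ by the projection $Q_N$ onto the first
$N$ eigenvectors of $P$. This does not increase the right side. The left side
converges as $N\to\infty$ by H\"older's inequality, since $R_sQ_N\to R_s$ in
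$\mathfrak S_n$.
\end{proof}


\section{Periodic families of Dirac operators}\label{sec:families}

\subsection{A lower bound on the Riesz means}

Let $\cD_0$ be a self-adjoint first order differential operator on a Hermitian
bundle over $M$, such that $\cD_0^2$ has principal symbol $|\eta|^2$. We
consider
\begin{equation*}
  \cD_\xi:=\cD_0+\sum_{j=1}^n\xi_j\theta_j,\qquad\xi\in\R^n,
\end{equation*}
under the following assumptions. All bundle maps are smooth and independent
of~$\xi$.
\begin{enumerate}
\item[(a)] The $\theta_j$ are Hermitian endomorphisms with $\|\theta_j\|\le1$.
\item[(b)] There is a unitary endomorphism $\Gamma$ with
  $\Gamma\cD_\xi=(-1)^{n-1}\cD_\xi\Gamma$ for all $\xi$.
\item[(c)] There is a lattice $\cL\subset\R^n$ and, for each $\eta\in\cL$, a
  unitary endomorphism $U_\eta$ which commutes with $\Gamma$ and satisfies
  $U_\eta^*\cD_\xi U_\eta=\cD_{\xi+\eta}$ for all $\xi$.
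\end{enumerate}
We denote the average over $\xi\in\R^n/\cL$ by $\langle\cdot\rangle$ and put
\begin{equation}\label{eq:I}
  I:=\int_M\tr J(x)\,dx,\qquad
  J:=\frac1{n!}\sum_{\pi}\sgn\pi\ \Gamma\theta_{\pi(1)}\cdots\theta_{\pi(n)},
\end{equation}
the sum being over all permutations of $1,\dots,n$.

\begin{theorem}\label{family}
Assume {\rm(a)--(c)}. Then for all $\Lambda>0$,
\begin{equation*}
  \big\langle\tr(\cD_\xi^2-\Lambda)_-\big\rangle
  \ge L_{1,n}\,|I|\,\Lambda^{1+n/2}.
\end{equation*}
\end{theorem}

With $R:=(\cD_\xi^2+s)^{-1}$ we define
\begin{equation*}
  \omega(\xi,s):=\frac1{n!}\sum_\pi\sgn\pi\
  \tr\big(\Gamma\theta_{\pi(1)}R\cdots\theta_{\pi(n)}R\big).
\end{equation*}
The theorem rests on the following identity, whose proof occupies the next
subsection.

\begin{proposition}\label{identity}
Assume {\rm(a)--(c)}. Then for all $s>0$,
\begin{equation*}
  \langle\omega(\cdot,s)\rangle
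  =I\int_{\R^n}(|p|^2+s)^{-n}\,\frac{dp}{(2\pi)^n}.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{family}]
The function $F(\Lambda):=\langle\tr(\cD_\xi^2-\Lambda)_-\rangle$ is continuous.
It is $O(\Lambda^{1+n/2})$ at infinity, by Weyl's law for $\cD_0$ and the
boundedness of $\cD_\xi-\cD_0$. Proposition \ref{identity} and \eqref{eq:phis}
give
\begin{equation*}
  \langle\omega(\cdot,s)\rangle
  =L_{1,n}I\int_0^\infty\Lambda^{1+n/2}\phi_s(\Lambda)\,d\Lambda.
\end{equation*}
On the other hand, Lemma \ref{resolvents} applies to each of the $n!$ terms of
$\omega$. Averaging over $\pi$ and $\xi$ we find that
\begin{equation}\label{eq:dual}
  L_{1,n}|I|\,\Big|\int_0^\infty\Lambda^{1+n/2}\phi(\Lambda)\,d\Lambda\Big|
  \le\int_0^\infty F(\Lambda)|\phi(\Lambda)|\,d\Lambda
\end{equation}
for all $\phi$ in the linear span of the $\phi_s$.

This span is dense in $L_1(\R_+,(1+\Lambda)^{1+n/2}d\Lambda)$. Indeed, let
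$|f(\Lambda)|\le C(1+\Lambda)^{1+n/2}$ and let $\tilde f$ be the Laplace
transform of $f$. Up to a constant factor, $s\mapsto\int f\phi_s\,d\Lambda$ is
the Laplace transform of $t^{n+1}\tilde f(t)$, so it vanishes identically only
if $f=0$. Hence \eqref{eq:dual} holds when $\phi$ is the characteristic function
of an interval. Shrinking the interval to a point we obtain the theorem.
\end{proof}

\subsection{Proof of Proposition \ref{identity}}

We show first that $s^{n/2}\langle\omega(\cdot,s)\rangle$ is constant, and then
compute its limit as $s\to\infty$.

\begin{lemma}\label{scaling}
The quantity $s^{n/2}\langle\omega(\cdot,s)\rangle$ is independent of $s>0$.
\end{lemma}

\begin{proof}
We use operator-valued differential forms in $\xi$. The $d\xi_j$ anticommute
with each other and commute with all operators. Write $\cD=\cD_\xi$ and
$\theta:=d\cD=\sum_j\theta_j\,d\xi_j$. Then
\begin{equation*}
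  \tr\big[\Gamma(\theta R)^n\big]=n!\,\omega\,d\xi_1\cdots d\xi_n,
  \qquad dR=-R(\cD\theta+\theta\cD)R.
\end{equation*}
By (b), $\Gamma$ commutes with $R$ and $\Gamma\theta=(-1)^{n-1}\theta\Gamma$.
Consider the $(n-1)$-form
\begin{equation*}
  \alpha:=\tr\big[\Gamma\cD R(\theta R)^{n-1}\big].
\end{equation*}
The operators $R$ and $\cD R$ depend smoothly on $(\xi,s)$ in $\mathfrak S_p$
for $p>n/2$ and $p>n$, respectively. Since $2n-1>n$, the form $\alpha$ is well
defined and may be differentiated under the trace. It is $\cL$-periodic by (c),
which implies in particular that $U_\eta$ commutes with the $\theta_j$. All
traces below are traces of products of pseudodifferential operators of total
order less than $-n$, so factors may be permuted cyclically.

Put $Y:=R(\theta R)^n$ and $Y_j:=(R\theta)^j\cD R(\theta R)^{n-j}$, so that
$Y_0=\cD Y$ and $Y_n=Y\cD$. As $\cD$ commutes with $R$, the Leibniz rule gives a
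telescoping sum,
\begin{equation*}
  d\big(R(\theta R)^{n-1}\big)=-\sum_{j=0}^{n-1}(-1)^j(Y_j+Y_{j+1})
  =-\cD Y-(-1)^{n-1}Y\cD.
\end{equation*}
By cyclicity and (b), $(-1)^{n-1}\tr[\Gamma\cD Y\cD]=\tr[\Gamma\cD^2Y]$. Using
$\cD^2R=1-sR$ we get
\begin{equation}\label{eq:dalpha}
  d\alpha=\tr\big[\Gamma(\theta R)^n\big]-2\tr\big[\Gamma\cD^2Y\big]
  =-\tr\big[\Gamma(\theta R)^n\big]+2s\tr[\Gamma Y].
\end{equation}
If $X$ is an operator-valued $(n-1)$-form, then
$\tr[\Gamma\theta RX]=\tr[\Gamma X\theta R]$, because the sign from (b) cancels
the sign from reordering the differentials. Consequently
\begin{equation*}
  \partial_s\tr\big[\Gamma(\theta R)^n\big]
  =-\sum_{j=1}^n\tr\big[\Gamma(\theta R)^jR(\theta R)^{n-j}\big]
  =-n\tr[\Gamma Y].
\end{equation*}
We insert this in \eqref{eq:dalpha} and integrate over $\R^n/\cL$. By Stokes'
theorem, $(1+\frac{2s}n\partial_s)\langle\omega(\cdot,s)\rangle=0$, which is the
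assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{identity}]
Let $s\ge1$ and let $\xi$ range over a bounded fundamental domain of $\cL$. Then
$\|R\|_n^n\le Cs^{-n/2}$, and so $s^{n/2}\omega$ is uniformly bounded. Since
$\cD_\xi^2$ has scalar principal symbol, $[\cD_\xi^2,\theta_j]$ is of first
order, and by ellipticity $\|[\cD_\xi^2,\theta_j]R\|\le Cs^{-1/2}$. Thus
\begin{equation*}
  \|[R,\theta_j]\|_n=\|R[\cD_\xi^2,\theta_j]R\|_n\le Cs^{-1/2}\|R\|_n.
\end{equation*}
Moving all resolvents to the right, we obtain
\begin{equation*}
  \omega(\xi,s)=\tr(JR^n)+O(s^{-(n+1)/2}).
\end{equation*}
The leading term of the heat kernel expansion \cite[Ch.~2]{BGV} gives
\begin{equation*}
  \tr\big(Je^{-t\cD_\xi^2}\big)
  =(I+o(1))\int_{\R^n}e^{-t|p|^2}\frac{dp}{(2\pi)^n},\qquad t\to0.
\end{equation*}
Integrating against $t^{n-1}e^{-ts}\,dt/(n-1)!$ we see that, for each $\xi$,
\begin{equation*}
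  \lim_{s\to\infty}s^{n/2}\omega(\xi,s)
  =I\int_{\R^n}(|p|^2+1)^{-n}\frac{dp}{(2\pi)^n}.
\end{equation*}
Dominated convergence and Lemma \ref{scaling} complete the proof.
\end{proof}

\subsection{Maps to a flat torus}

On a Dirac bundle $S$ we put $\Gamma_S:=c(e^n)\cdots c(e^1)$, where the frame is
positively oriented. This is a parallel unitary endomorphism satisfying
$\Gamma_Sc(\eta)=(-1)^{n-1}c(\eta)\Gamma_S$. Hence
$\Gamma_SD_S=(-1)^{n-1}D_S\Gamma_S$. Moreover,
\begin{equation}\label{eq:det}
  \frac1{n!}\sum_\pi\sgn\pi\ \Gamma_Sc(\eta_{\pi(1)})\cdots c(\eta_{\pi(n)})
  =*(\eta_1\wedge\dots\wedge\eta_n),
\end{equation}
since both sides are alternating and agree for $\eta_j=e^j$.

Let $T$ be a flat $n$-dimensional torus, and let $\cL$ be the lattice of those
$\eta\in\R^n$ for which $e^{i\eta\cdot y}$ is a function on $T$. A smooth map
$f:M\to T$ defines closed one-forms $df_j$ and operators
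\begin{equation*}
  D_{S,\xi}:=D_S+\sum_j\xi_jc(df_j).
\end{equation*}
These are the twists of $D_S$ by the flat line bundles pulled back from $T$.

\begin{theorem}\label{torus}
Let $M$ be connected and let $f:M\to T$ be smooth with $\|df\|\le1$. Then for
every Dirac bundle $S$ and every $\Lambda>0$,
\begin{equation*}
  \big\langle\tr(D_{S,\xi}^2-\Lambda)_-\big\rangle
  \ge L_{1,n}\,\rk S\ |\deg f|\,|T|\,\Lambda^{1+n/2}.
\end{equation*}
\end{theorem}

\begin{proof}
Assumptions (a)--(c) hold with $\theta_j=c(df_j)$, $\Gamma=\Gamma_S$ and
$U_\eta=e^{i\eta\cdot f}$. By \eqref{eq:det},
$I=\rk S\int_Mdf_1\wedge\dots\wedge df_n=\rk S\,\deg f\,|T|$. Now apply Theorem
\ref{family}.
\end{proof}

\begin{remark}
Equality holds for all $\Lambda$ if $f$ is the identity and $S$ is trivial with
the trivial connection. For $M=T$ the theorem is a paramagnetic inequality of
the kind proposed in \cite{HSS}. With an electric potential such inequalities
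can fail \cite{AS}.
\end{remark}


\section{The sharp Vafa-Witten bound}\label{sec:main}

\subsection{The main result}

We return to an arbitrary closed oriented Riemannian manifold $M$.

\begin{theorem}\label{main}
Let $\Omega\subset M$ be open and non-empty, $\gamma\ge1$ and $\epsilon>0$.
There is a $\Lambda_0=\Lambda_0(M,\Omega,\gamma,\epsilon)$ such that for all
$\Lambda\ge\Lambda_0$ and all Dirac bundles $S$ over $M$,
\begin{equation}\label{eq:mainineq}
  \tr(P_S^\Omega-\Lambda)_-^\gamma
  \ge(1-\epsilon)L_{\gamma,n}\,\rk S\,|\Omega|\,\Lambda^{\gamma+n/2}.
\end{equation}
The constant $L_{\gamma,n}$ is optimal, and \eqref{eq:main} holds.
\end{theorem}

We give the proof in Subsection \ref{sec:proof}, after recording some
consequences. Let $v_n$ be the volume of the unit ball in $\R^n$, and let
\begin{equation*}
  w_k:=4\pi^2\Big(\frac{k}{v_n\,\rk S\,|\Omega|}\Big)^{2/n}
\end{equation*}
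be the semi-classical value of $\lambda_k$.

\begin{corollary}\label{sums}
For each $\epsilon>0$ there is a $K=K(M,\Omega,\epsilon)$ such that for all
Dirac bundles $S$ and all $k\ge K\rk S$,
\begin{equation*}
  \frac1k\sum_{j=1}^k\lambda_j\le(1+\epsilon)\frac n{n+2}\,w_k
  \qquad\text{and}\qquad
  \lambda_k\le(1+\epsilon)\Big(\frac{n+2}2\Big)^{2/n}w_k.
\end{equation*}
The constant $n/(n+2)$ cannot be lowered.
\end{corollary}

\begin{proof}
We have $L_{1,n}=\frac2{n+2}v_n(2\pi)^{-n}$ and
$\sum_{j\le k}\lambda_j=\sup_{\Lambda\ge0}(k\Lambda-\tr(P_S^\Omega-\Lambda)_-)$.
For $\Lambda\ge\Lambda_0$ we insert \eqref{eq:mainineq}, with a smaller
$\epsilon$, and maximize. The supremum over $\Lambda\le\Lambda_0$ is at most
$k\Lambda_0$, which is below the claimed bound for the sum if $K$ is large. The
second inequality holds because at least
$\Lambda^{-1}\tr(P_S^\Omega-\Lambda)_-$ eigenvalues lie below $\Lambda$.
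Optimality follows from Weyl's law for a fixed $S$.
\end{proof}

\begin{remark}
Let $\Omega\subset\R^3$ be bounded and open. Then \eqref{eq:mainineq} holds,
with $\rk S=2$, for the Dirichlet Pauli operator
$(\sigma\cdot(-i\nabla-A))^2$, uniformly in all vector potentials $A$ which are
smooth near $\overline\Omega$. To see this, place $\Omega$ in a large flat torus
and cut off $A$ outside $\overline\Omega$.
\end{remark}

\begin{remark}
The restriction $\gamma\ge1$ cannot be removed in general. Let $\Omega=M$ be a
flat two-torus with a constant magnetic field $B\in2\pi|M|^{-1}\mathbb N$, so
that $\rk S=2$. Then $0$ is an eigenvalue of multiplicity $B|M|/(2\pi)$ and the
next eigenvalue is $2B$. At $\Lambda=2B$ the quotient of the two sides of
\eqref{eq:weyl} equals $(\gamma+1)/2$, however large $B$ is.
\end{remark}

\subsection{An auxiliary bundle}

For a map $h:M\to\R^n$ the form $dh_1\wedge\dots\wedge dh_n$ has integral zero.
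The bundle in the next lemma reverses the sign of this form on most of the set
where it is negative.

\begin{lemma}\label{bundle}
Let $0<\epsilon<1$. There are a number $\ell>0$, real functions
$h_1,\dots,h_n\in C_0^\infty(\Omega)$ with $|dh_j|\le1$, a Hermitian bundle $V$
over $M$ with a unitary connection, and Hermitian endomorphisms $\sigma_j$ of
$V$ with $\|\sigma_j\|\le1$, which have the following properties. Let $K_j$ be
the closure of $\{h_j\notin\pi\ell\Z\}$.
\begin{enumerate}
\item[(i)] In a neighborhood of $K_j$, $\sigma_j$ is parallel and
  $\sigma_j^2=1$.
\item[(ii)] On $K_j\cap K_k$, $\sigma_j$ and $\sigma_k$ commute.
\item[(iii)] $\displaystyle\int_M\tr(\sigma_1\cdots\sigma_n)\,
  dh_1\wedge\dots\wedge dh_n\ge(1-\epsilon)^3\,\rk V\,|\Omega|$.
\end{enumerate}
\end{lemma}

Note that $h_j$ is locally constant outside $K_j$, so that
$\supp dh_j\subset K_j$.

\begin{proof}
\emph{Step 1. The functions $h_j$.} By Vitali's theorem there is a finite union
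$N\subset\Omega$ of disjoint, arbitrarily small geodesic balls with
$|N|>(1-\epsilon)|\Omega|$. Multiplying oriented normal coordinates by a
constant slightly less than one, we obtain on each ball coordinates
$x_1,\dots,x_n$ with
\begin{equation*}
  |dx_j|<1,\qquad *(dx_1\wedge\dots\wedge dx_n)\ge1-\epsilon.
\end{equation*}
Choose $\zeta\in C_0^\infty(N)$ with $0\le\zeta\le1$ and $\zeta=1$ on an open
set $N'$ with $|N'|\ge(1-\epsilon)|\Omega|$.

For small $\delta>0$ let $w:\R\to[0,\pi]$ be smooth, even and $2\pi$-periodic,
non-decreasing on $[0,\pi]$, equal to $0$ on $[0,2\delta]$ and equal to $\pi$ on
$[\pi-2\delta,\pi]$. Since $\sup|w'|$ can be made arbitrarily close to one, we
can fix $\delta$ and $w$ so that
$\sup|w'|\cdot\max_j\max_{\supp\zeta}|dx_j|<1$. Put
\begin{equation*}
  h_j:=\ell\,\zeta\,w(x_j/\ell).
\end{equation*}
Then $|dh_j|\le1$ for all sufficiently small $\ell$.

By an \emph{odd cell} we mean a coordinate cube $\{x/\ell\in\pi m+(0,\pi)^n\}$
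in one of the balls, with $m\in\Z^n$ and $m_1+\dots+m_n$ odd, whose closure lies
in $N'$. The integral of $dh_1\wedge\dots\wedge dh_n$ over an odd cell is
$-(\pi\ell)^n$. As $\ell\to0$, the odd cells fill half of the coordinate volume
of $N'$. We can therefore fix $\ell$ so that $|dh_j|\le1$ and the number $\nu$
of odd cells satisfies
\begin{equation}\label{eq:cells}
  2\nu(\pi\ell)^n\ge(1-\epsilon)^3|\Omega|.
\end{equation}

\emph{Step 2. A map to the sphere.} Let $\beta\in C_0^\infty(0,\pi)$ satisfy
$0\le\beta\le1$ and $\beta=1$ on $[\delta,\pi-\delta]$. On an odd cell we write
$y:=x/\ell-\pi m$ and $G:=\prod_j\beta(y_j)$, and we put
\begin{equation*}
  b_0:=1-2G,\qquad b_j:=G\,(1-\beta(y_j)),\quad j=1,\dots,n.
\end{equation*}
Outside the odd cells we put $b:=(1,0,\dots,0)$. The map $b:M\to\R^{n+1}$ is
smooth. It has no zeros, for if $G=\frac12$ then $\beta(y_j)<1$ for some $j$.
Let $a:=b/|b|$.

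For $j\ge1$ the support of $a_j$ is a compact subset of the odd cells on which
$y_j\notin(\delta,\pi-\delta)$. Near this set $h_j$ takes only the values $0$
and $\pi\ell$. Hence
\begin{equation}\label{eq:supp}
  K_j\cap\supp a_j=\emptyset.
\end{equation}
On $\bigcap_jK_j$ we have $a_0=-1$ inside the odd cells and $a_0=1$ outside
them.

\emph{Step 3. The bundle.} Let $X_j$ and $Z_j$ be the first and third Pauli
matrices acting on the $j$-th factor of $(\C^2)^{\otimes n}$. The matrices
\begin{equation*}
  \kappa_0:=Z_1\cdots Z_n,\qquad
  \kappa_j:=Z_1\cdots Z_{j-1}X_j,\quad j=1,\dots,n,
\end{equation*}
are anticommuting Hermitian involutions, and $Z_j$ commutes with $\kappa_k$ for
$k\ne j$. Thus $\Pi:=\frac12(1+\sum_{k=0}^na_k\kappa_k)$ is a smooth field of
projections of rank $2^{n-1}$. Let $V$ be its range, with the connection
$\Pi\circ d$, and let $\sigma_j:=\Pi Z_j\Pi$.

Outside $\supp a_j$ the constant matrix $Z_j$ commutes with $\Pi$. In view of
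\eqref{eq:supp} this proves (i) and (ii). On $\bigcap_jK_j$ we have
$\Pi=\frac12(1+a_0\kappa_0)$, so that
$\sigma_1\cdots\sigma_n=\kappa_0|_V=a_0$. Since
$\int_Mdh_1\wedge\dots\wedge dh_n=0$, the integral in (iii) equals
\begin{equation*}
  \rk V\int_M(a_0-1)\,dh_1\wedge\dots\wedge dh_n=2\nu(\pi\ell)^n\,\rk V.
\end{equation*}
Now (iii) follows from \eqref{eq:cells}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

Fix $0<\epsilon<1$ and the objects of Lemma \ref{bundle}. They do not depend on
$S$ or $\Lambda$, and neither will the cut-off functions and the constants $C$
below. We begin with $\gamma=1$.

\emph{Step 1. A periodic family.} To confine the low spectrum to $\Omega$ we
shall add a mass term, and for this we double the bundle. Let $\tau_1,\tau_3$ be
the first and third Pauli matrices on a further copy of $\C^2$, and put
\begin{equation*}
  V':=V\otimes\C^2,\qquad q:=\rk V',\qquad
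  \sigma_1':=\sigma_1\otimes\tau_3,\qquad
  \sigma_j':=\sigma_j\otimes1\quad(j\ge2).
\end{equation*}
We give $V'$ the unitary connection
$\nabla^\xi:=\nabla^V\otimes1+i\sum_j\xi_j\sigma_j'\,dh_j$. Let $D'_\xi$ be the
corresponding Dirac operator on $S\otimes V'$. Then
$D_\xi'=D_0'+\sum_j\xi_jc(dh_j)\sigma_j'$, and $D_\xi'$ commutes with $\tau_3$.

Choose $\psi\in C^\infty(M)$ with $0\le\psi\le1$,
$1-\psi\in C_0^\infty(\Omega)$, and $\psi=0$ near the supports of all $h_j$. For
$\Lambda>0$ we define
\begin{equation*}
  \cD_\xi:=\tau_3D_\xi'+2\sqrt\Lambda\,\psi\,\tau_1,\qquad
  \theta_j:=\tau_3c(dh_j)\sigma_j',\qquad
  \Gamma:=\Gamma_S\,\tau_3^{n-1}.
\end{equation*}
Assumptions (a) and (b) are immediate. To verify (c) with $\cL=\ell^{-1}\Z^n$,
consider
\begin{equation*}
  U_j:=\cos(h_j/\ell)+i\sin(h_j/\ell)\,\sigma_j'.
\end{equation*}
Near $K_j$ this equals $\exp(ih_j\sigma'_j/\ell)$ with $\sigma_j'$ parallel.
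Outside $K_j$ it is locally constant and equal to $\pm1$. Hence $U_j$ is unitary
and $U_j^*D_0'U_j=D_0'+\ell^{-1}c(dh_j)\sigma_j'$. It commutes with $\tau_3$ and
$\Gamma$, and by (ii) with every $\theta_k$. It also commutes with $\psi\tau_1$,
since $U_j=1$ on $\supp\psi$. Thus conjugation by $U_j$ shifts $\xi_j$ by
$1/\ell$, and (c) follows.

On $\bigcap_jK_j$ the $\sigma_j'$ commute, and the matrix $\tau_3$ occurs $2n$
times in each term of $J$. So \eqref{eq:I}, \eqref{eq:det} and (iii) yield
\begin{equation*}
  I=2\rk S\int_M\tr(\sigma_1\cdots\sigma_n)\,dh_1\wedge\dots\wedge dh_n
  \ge(1-\epsilon)^3q\,\rk S\,|\Omega|.
\end{equation*}
By Theorem \ref{family} there is a $\xi\in[0,1/\ell]^n$ such that
\begin{equation}\label{eq:lower}
  \tr(\cD_\xi^2-\Lambda)_-
  \ge(1-\epsilon)^3q\,L_{1,n}\,\rk S\,|\Omega|\,\Lambda^{1+n/2}.
\end{equation}

\emph{Step 2. Removal of the auxiliary bundle.} Near $\supp\psi$ the operator
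$D_\xi'$ commutes with $\tau_1$. Therefore
\begin{equation}\label{eq:square}
  \cD_\xi^2=(D_\xi')^2+4\Lambda\psi^2-2i\sqrt\Lambda\,\tau_3\tau_1c(d\psi)
  \ge(D_\xi')^2+4\Lambda\psi^2-C\sqrt\Lambda.
\end{equation}
Choose finitely many real functions $\chi_\mu\in C_0^\infty(\Omega)$ such that
$\chi^2:=\sum_\mu\chi_\mu^2\le1$, such that $\chi^2=1$ on $\supp(1-\psi)$, and
such that $V'$ has a unitary trivialization $T_\mu:V'\to\C^q$ near
$\supp\chi_\mu$. The multiplication operators
\begin{equation*}
  B_\mu:=1\otimes\chi_\mu T_\mu:\
  L_2(M,S\otimes V')\to L_2(\Omega,S)\otimes\C^q
\end{equation*}
map $H^1$ to $H^1_0$ and satisfy $\sum_\mu B_\mu^*B_\mu=\chi^2$ and
$\sum_\mu B_\mu B_\mu^*=\chi^2$. Moreover,
\begin{equation*}
  (D_S\otimes1)B_\mu-B_\mu D_\xi'
  =-i\sum_kc(e^k)\otimes\nabla^\xi_{e_k}(\chi_\mu T_\mu).
\end{equation*}
The connection of $S$ does not appear on the right side, and $\|c(e^k)\|=1$. So
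this operator is bounded uniformly in $S$ and in $\xi\in[0,1/\ell]^n$. It
follows that
\begin{equation}\label{eq:loc}
  \sum_\mu\|(D_S\otimes1)B_\mu u\|^2\le(1+\epsilon)\|D_\xi'u\|^2+C\|u\|^2,
  \qquad u\in H^1.
\end{equation}

Let $\Lambda':=(1+\epsilon)(1+2\epsilon)\Lambda$. Take $\Lambda$ so large,
independently of $S$, that the terms $C\sqrt\Lambda$ in \eqref{eq:square} and
$C$ in \eqref{eq:loc} are at most $\epsilon\Lambda$. Since $\psi=1$ wherever
$\chi^2<1$, we have the pointwise bound
$(1+\epsilon)\big((1+2\epsilon)\Lambda-4\Lambda\psi^2\big)\le\Lambda'\chi^2$.
Hence \eqref{eq:square} and \eqref{eq:loc} give
\begin{equation}\label{eq:form}
  \sum_\mu\Big(\|(D_S\otimes1)B_\mu u\|^2-\Lambda'\|B_\mu u\|^2\Big)
  \le(1+\epsilon)\big(\|\cD_\xi u\|^2-\Lambda\|u\|^2\big).
\end{equation}
Let $E$ be the spectral projection of $\cD_\xi^2$ for $[0,\Lambda)$, and let
$\varrho:=\sum_\mu B_\mu EB_\mu^*$. This operator has finite rank, its range
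lies in $H_0^1$, and $0\le\varrho\le1$. The variational principle and
\eqref{eq:form}, summed over an orthonormal basis of the range of $E$, show that
\begin{equation*}
  q\tr(P_S^\Omega-\Lambda')_-
  \ge\tr\varrho^{1/2}(\Lambda'-P_S^\Omega\otimes1)\varrho^{1/2}
  \ge\tr(\cD_\xi^2-\Lambda)_-.
\end{equation*}
Together with \eqref{eq:lower} this proves \eqref{eq:mainineq} for $\gamma=1$,
because $\epsilon$ was arbitrary.

\emph{Step 3. Higher moments and optimality.} For $\gamma>1$ we use, as in
\cite{AL}, the formula
\begin{equation*}
  (x-\Lambda)_-^\gamma
  =\gamma(\gamma-1)\int_0^\Lambda(\Lambda-t)^{\gamma-2}(x-t)_-\,dt,
  \qquad x\ge0.
\end{equation*}
We insert the bound for $\gamma=1$ when $t\ge\Lambda_0$ and drop the rest of the
integral. Relative to the semi-classical value this loses a fraction which tends
to zero as $\Lambda\to\infty$ and does not depend on $S$. This gives
\eqref{eq:mainineq}.

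Finally, fix one Dirac bundle, for instance the complexified exterior algebra.
Berezin's inequality \cite{Be} gives
$\tr(P_S^\Omega-\Lambda)_-^\gamma\le\tr1_\Omega(D_S^2-\Lambda)_-^\gamma1_\Omega$.
By the heat kernel expansion and Karamata's theorem, the right side is
asymptotic to $L_{\gamma,n}\rk S\,|\Omega|\Lambda^{\gamma+n/2}$. Hence the
constant is optimal and \eqref{eq:main} holds. \qed

\end{document}
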